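\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\f}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\subg}{\Delta_{\mathrm{SG}}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Additive functions are nearly extremal for concentration in unbounded metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
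We show that on an $\ell_1$ product of arbitrary metric probability spaces, no Lipschitz function has much heavier tails than the worst sum of one-variable Lipschitz functions. The comparison loses a factor $1+\eps$ in the deviation and a factor $\exp(O(\log^2(2/\eps)))$ in the probability. It is uniform in the dimension, the spaces and the deviation, and it assumes only that means exist. The loss in probability must grow at least like $\eps^{-1/2}$, so $\eps$ cannot be taken to be zero. We also give an explicit tail bound that sharpens Kontorovich's subgaussian diameter inequality and is attained, up to absolute constants, on every product space. The comparison extends to martingales, and to $L_p$ norms with a constant that tends to $1$ as $p\to\infty$.
\end{abstract}

\section{Introduction}
Concentration inequalities express the principle that a Lipschitz function of independent variables fluctuates about as much as a sum does. The inequality of \citet{mcd} makes this precise for bounded metric spaces. \citet{kont} extended it to unbounded ones: if $\f$ is $1$-Lipschitz on the $\ell_1$ product of the metric probability spaces $\X_1,\dots,\X_n$, then
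\begin{equation}\label{eq:kont}
\P(|\f-\E\f|>t)\le 2\exp\Big(-\frac{t^2}{2\sum_i\subg^2(\X_i)}\Big),
\end{equation}
where $\subg$ is the subgaussian diameter. He asked how tight this is, and whether on any given spaces some Lipschitz function achieves a nearly matching lower bound.

Later work replaced $\subg$ by smaller parameters, or by parameters suited to heavier tails. Each such bound is loose on some spaces. Our object is the best possible bound for the spaces at hand,
\[
T(t)=\sup\{\P(\f-\E\f\ge t):\ \f\text{ is $1$-Lipschitz}\}.
\]
Let $A(t)$ be the same supremum over \emph{additive} functions $\f(x)=\sum_i f_i(x_i)$ with each $f_i$ $1$-Lipschitz. Clearly $A\le T$, and $A$ involves only sums of independent real variables. The cleanest form of the principle above would be $T\le\mathrm{const}\cdot A$. We show that this is false, but that it becomes true after an arbitrarily small dilation of $t$.

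\paragraph{Main results.}
Theorem~\ref{thm:main} states that for all spaces, all $n$, all $t>0$ and all $\eps\in(0,1]$,
\[
T((1+\eps)t)\le \exp\big(c_0\log^2(2/\eps)\big)\,A(t),
\]
with $c_0$ absolute. Thus every tail inequality for sums transfers to Lipschitz functions, with the constant in front of $t$ essentially unchanged. Theorem~\ref{thm:explicit} gives a bound in terms of the individual factors that implies (\ref{eq:kont}) and always has a matching lower bound. Theorem~\ref{thm:sharp} shows that the prefactor above must be at least of order $\eps^{-1/2}$. Theorem~\ref{thm:mom} compares $L_p$ norms with constant $1+O(p^{-1}\log^2p)$.

\paragraph{Outline of paper.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:related} reviews earlier results. The main theorem is proved in Section~\ref{sec:main}, and its tightness is examined in Section~\ref{sec:tight}. Sections~\ref{sec:stab}, \ref{sec:dep} and \ref{sec:mom} treat algorithmic stability, dependent variables and moments. Section~\ref{sec:disc} lists what remains open.

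\section{Preliminaries}\label{sec:prelim}
Each $(\X_i,\rho_i,\mu_i)$, $i\in[n]$, is a Polish metric probability space on which Lipschitz functions are integrable. The product carries the product measure and the metric $\sum_i\rho_i(x_i,x_i')$. We write $x_i^j=(x_i,\dots,x_j)$. The subgaussian diameter $\subg(\X_i)$ is the least $\sigma$ with $\E\cosh(\lam\rho_i(X_i,X_i'))\le e^{\sigma^2\lam^2/2}$ for all $\lam$, where $X_i,X_i'\sim\mu_i$ are independent. Constants denoted $c,c_0$, and those implied by $O(\cdot)$, are absolute.

Call a nonempty class $\F$ of centered laws on $\R$ \emph{stable} if, whenever $Z$ has law in $\F$ and $g:\R\to\R$ is $1$-Lipschitz, so does $g(Z)-\E g(Z)$. We write $Z\in\F$ for short. The main example is
\begin{equation}\label{eq:F}
\F_i=\{\text{law of }f(X_i)-\E f(X_i):\ f\text{ is $1$-Lipschitz on }\X_i\}.
\end{equation}
A stable class contains $0$ and is closed under $Z\mapsto aZ$ for $|a|\le1$. For $Z\in\F$ and $r>0$, continuity gives a least $b\ge0$ for which $Z^{(r)}=\min(Z+b,r)$ is centered. Then
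\[
Z^{(r)}\in\F,\qquad \min(Z,r)\le Z^{(r)}\le r .
\]

Fix stable classes $\F_1,\dots,\F_n$. For $I\subset[n]$, let $A_I(t)$ be the supremum of $\P(\sum_{i\in I}Z_i\ge t)$ over independent $Z_i\in\F_i$. By Fubini's theorem it does not increase if the law of each $Z_i$ may be a \emph{mixture} of laws in $\F_i$. We have $A_I(t)=1$ for $t\le0$, and
\begin{equation}\label{eq:super}
A_{I\cup J}(s+t)\ge A_I(s)A_J(t)\qquad\text{for disjoint }I,J .
\end{equation}
Put $A=A_{[n]}$ and $\alpha_i=A_{\{i\}}$.

An \emph{adaptive sequence} consists of a law $P$ on a product $\Omega=\Omega_1\times\dots\times\Omega_n$ of standard Borel spaces, given by kernels $P(\cdot\mid\omega_1^{i-1})$, and variables $Y_i=Y_i(\omega_1^i)$ whose conditional law given any $\omega_1^{i-1}$ lies in $\F_i$. Let $V(t)$ be the supremum of $P(\sum_iY_i\ge t)$ over adaptive sequences. Stopping an adaptive sequence, deleting terms, or changing the signs of fixed terms leaves it adaptive. If $\f$ is $1$-Lipschitz, the differences $\E[\f\mid X_1^i]-\E[\f\mid X_1^{i-1}]$ are adaptive for the classes (\ref{eq:F}). Hence, for these classes, $A\le T\le V$.

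We write $H$ for entropy and $D$ for relative entropy. We use the chain rule, data processing, Pinsker's inequality $2(Q(F)-P(F))^2\le\KL QP$, and the inequality
\begin{equation}\label{eq:DV}
\E_Qf\le\KL QP+\log\E_Pe^f .
\end{equation}
If $Q'$ is a random law with finitely many values and mean $Q$, then
\begin{equation}\label{eq:comp}
\E\KL{Q'}R=\KL QR+\E\KL{Q'}Q .
\end{equation}
The \emph{total correlation} $\TC(\pi)$ of a joint law $\pi$ is its relative entropy with respect to the product of its marginals. For finitely valued variables it equals $\sum_jH(\zeta_j)-H(\zeta)$.

\section{Related work}\label{sec:related}
\citet{abs} showed that the supremum of $\E e^{\lam(\f-\E\f)}$ tensorizes, so that additive functions are exactly extremal for exponential moments. This gives (\ref{eq:kont}) with the subgaussian constant in place of $\subg$; see also \citet{bht}. They deduced logarithmic asymptotics for the isoperimetric function of high powers of a fixed graph. Their conjecture that level sets of certain additive functions are exactly extremal was disproved by \citet{yancey}. These are the closest predecessors of Theorem~\ref{thm:main}. Exponential moments, however, do not determine tails uniformly over all spaces, even bounded ones (see Section~\ref{sec:tight}).

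Inequality (\ref{eq:kont}) was extended to subexponential variables by \citet{mp}, and to heavier tails by \citet{liliu} and \citet{eep}. These are upper bounds under specified tail conditions. \citet{evg} give distribution-dependent refinements for additive functions.

For sums of independent variables, moments and tails are known up to absolute constants \citep{latala,hms,kn}. The decoupling inequality of \citet{hit} implies Theorem~\ref{thm:mom} with an absolute constant in place of $1+o(1)$. \citet{bentkus} and \citet{pinelis} compare martingales with bounded increments to Bernoulli sums and Gaussians. We know of no earlier tail comparison that has the factor $1+\eps$ and holds for arbitrary increments.

Our proof borrows several ideas. The random partition in Proposition~\ref{prop:crude} is a form of color coding \citep{ayz}. Splitting the relative entropy of a conditioned measure over the coordinates is the method of \citet{marton}. That a little conditioning can make a measure nearly a product is the theme of \citet{rt}, \citet{austin} and \citet{eldan}. Lemma~\ref{lem:maxent} is a variant in which one conditions on a single partial sum.

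\section{Concentration via additive functions}\label{sec:main}
\begin{theorem}\label{thm:main}
There is an absolute constant $c_0$ such that for all stable classes $\F_1,\dots,\F_n$, all $t>0$ and all $\eps\in(0,1]$,
\[
V((1+\eps)t)\le\exp\big(c_0\log^2(2/\eps)\big)\,A(t).
\]
In particular, every $1$-Lipschitz function $\f$ on $\X_1\times\dots\times\X_n$ satisfies
\[
\P\big(\f-\E\f\ge(1+\eps)t\big)\le e^{c_0\log^2(2/\eps)}\sup_{f_1,\dots,f_n}\P\Big(\sum_i\big(f_i(X_i)-\E f_i(X_i)\big)\ge t\Big),
\]
where each $f_i$ ranges over the $1$-Lipschitz functions on $\X_i$.
\end{theorem}
We first prove this with a much larger prefactor, by separating large increments from small ones. We then improve the prefactor by an entropy argument, which removes the dependence between the increments in $O(\log(1/\eps))$ rounds.

\subsection{Lower bounds for independent sums}
\begin{lemma}\label{lem:jump}
For $s>0$, $A_I(s)\ge\frac17\min\{1,\sum_{i\in I}\alpha_i(s)\}$.
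\end{lemma}
\begin{proof}
Take independent $Z_i\in\F_i$ and give them independent random signs. Condition on the $Z_i$. If some $|Z_i|\ge s$, then with probability at least $1/4$ that term is positive and the others have a nonnegative sum. So $A_I(s)\ge\frac14(1-e^{-\tau})$ with $\tau=\sum_i\P(Z_i\ge s)$. Finally, $\frac14(1-e^{-\tau})\ge\frac17\min(1,\tau)$.
\end{proof}

\begin{lemma}\label{lem:cramer}
Let $r,s>0$. Let $Z_i\le r$, $i\in I$, be independent, each distributed as a mixture of laws in $\F_i$ and centered. Put $\psi(\lam)=\sum_i\log\E e^{\lam Z_i}$. Then
\[
A_I(s-4\sqrt{rs})\ge\tfrac12\min\Big\{e^{-s/r},\ \inf_{\lam>0}e^{\psi(\lam)-\lam s}\Big\}.
\]
\end{lemma}
\begin{proof}
The function $\psi$ is nonnegative, convex and smooth on $(0,\infty)$, and $\psi'(0+)=0$. Under the law tilted by $e^{\lam Z_i}$, the mean of $Z_i$ is nonnegative, so its third central moment is at most $r$ times its variance. Thus $\psi'''\le r\psi''$, and
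\begin{equation}\label{eq:var}
\psi'(\lam)=\int_0^\lam\psi''\ \ge\ \psi''(\lam)\frac{1-e^{-r\lam}}r\ \ge\ \frac{\psi''(\lam)}{r+1/\lam}.
\end{equation}
Put $\Delta=4\sqrt{rs}$ and $s'=s-\Delta/2$. We may assume $s>\Delta$. If $\psi'<s'$ everywhere, the infimum is $0$. Otherwise $\psi'(\lam)=s'$ for some $\lam>0$.

Suppose $\lam\ge1/r$. By (\ref{eq:var}), the tilted variance of $S=\sum Z_i$ is at most $2rs=\Delta^2/8$. So $S\in[s-\Delta,s]$ with tilted probability at least $1/2$, and $\P(S\ge s-\Delta)\ge\frac12e^{\psi(\lam)-\lam s}$.

If $\lam<1/r$, choose $a\in(0,1]$ with $a\psi'(a/r)=s'$. The same argument applied to the variables $aZ_i$, with tilt $1/r$, gives the lower bound $\frac12e^{\psi(a/r)-s/r}\ge\frac12e^{-s/r}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $P$ and $Q$ be product laws of variables $Z_1,\dots,Z_l\in[-1,1]$. Put $S=\sum Z_i$ and $s=\E_QS$, and suppose $\E_Q\sum Z_i^2\le v$. Then
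\[
P(S\ge s-100)\ge c(1+v)^{-1/2}e^{-\KL QP}.
\]
\end{lemma}
\begin{proof}
Assume $\KL QP<\infty$ and put $\psi(\lam)=\log\E_Pe^{\lam S}$. Then $\psi'$ increases to a limit that is at least $s$. Take $\lam=0$ if $\psi'(0)\ge s-50$, and otherwise take $\lam>0$ with $\psi'(\lam)=s-50$. Let $R$ be the tilted law. Since $\psi(\lam)-\lam s=\KL QR-\KL QP$,
\[
P(S\ge s-100)\ge e^{\KL QR-\KL QP}\,R(|S-\E_RS|\le50).
\]
Let $u=\E_R\sum Z_i^2$ and $\sigma^2=\Var_RS\le u$. If $\sigma\le25$, the last probability is at least $3/4$. Otherwise we use the Berry--Esseen theorem: the distribution function of $(S-\E_RS)/\sigma$ is within $\sigma^{-3}\sum\E_R|Z_i-\E_RZ_i|^3\le2/\sigma$ of the normal one. The probability is then at least $5/\sigma-4/\sigma$. In both cases it is at least $c(1+u)^{-1/2}$.

By (\ref{eq:DV}) with $f=-\sum Z_i^2$, we have $\KL QR\ge(u/2-v)_+$. The claim follows by treating $u\le4v$ and $u>4v$ separately.
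\end{proof}

\subsection{A first comparison}
\begin{proposition}\label{prop:crude}
For every integer $m\ge7$ and every $u>0$,
\[
V(u)\le m^{8m^2}A\big((1-6/m)u\big).
\]
\end{proposition}
\begin{proof}
Rescale so that $u=1$, put $r=m^{-2}$, and fix an adaptive sequence. A \emph{pattern} is a list $s=(s_1,\dots,s_k)$, $0\le k\le m^2$, of multiples of $m^{-3}$ in $(0,1]$. There are at most $2m^{3m^2}$ patterns. Put $s_0=1-2/m-\sum_{j\ge1}s_j$. For a partition $J=(J_0,\dots,J_{m^2})$ of $[n]$, let $E(s,J)$ be the event that
\begin{itemize}
\item each $J_j$, $1\le j\le k$, contains an index $i$ with $Y_i\ge s_j$, and
\item if $s_0>0$, then $\sum_{i\in J_0}\min(Y_i,r)\ge s_0$.
\end{itemize}

\emph{Covering.} Fix an outcome with $\sum Y_i\ge1$. Let $i_1,\dots,i_k$ be the indices with $Y_i>r$, keeping only the first $m^2$ if there are more. Let $s_j$ be $\min(Y_{i_j},1)$ rounded down to a multiple of $m^{-3}$, so $s_j\ge r$. If $s_0>0$, then $k<m^2$ and every $s_j<1$. In that case the remaining $Y_i$ are at most $r$, and their sum $\sigma$ is at least $s_0+1/m$.

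Place the indices independently in $J_0$ with probability $1-1/m$, and in each other class with probability $m^{-3}$. With probability $m^{-3k}$ we have $i_j\in J_j$ for all $j$. Given this, the set of remaining indices outside $J_0$ is distributed like one box in a uniformly random allocation to $m$ boxes. Some box has sum at most $\sigma/m$. So if $s_0>0$, then with conditional probability at least $1/m$ we have $\sum_{J_0}Y_i\ge(1-1/m)\sigma\ge s_0$. Averaging over outcomes gives
\begin{equation}\label{eq:cover}
P\Big(\sum Y_i\ge1\Big)\le2m^{6m^2+1}\max_{s,J}P(E(s,J)).
\end{equation}

\emph{Bounding one event.} Let $E=E(s,J)$ have positive probability, and put $\tau_j=\sum_{i\in J_j}\alpha_i(s_j)$ for $1\le j\le k$. Suppose $s_0>0$. For $i\in J_0$, form $Y_i^{(r)}$ conditionally on $\omega_1^{i-1}$, and let $\psi_i=\log\E[e^{\lam Y_i^{(r)}}\mid\omega_1^{i-1}]$. Consider
\[
\Theta=\exp\Big(\sum_{i\in J_0}(\lam Y_i^{(r)}-\psi_i)\Big)\prod_{j:\,\tau_j\le1}\#\{i\in J_j:Y_i\ge s_j\}.
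\]
The classes $J_j$ are disjoint. Expanding the product and conditioning backwards therefore gives $\E\Theta\le\prod_j\min(1,\tau_j)$.

Let $Z_i$, $i\in J_0$, be independent, where $Z_i$ is obtained by drawing $\omega_1^{i-1}$ from $P(\cdot\mid E)$ and then $Y_i^{(r)}$ from the original kernel. These variables do not depend on $\lam$, and they satisfy the hypotheses of Lemma~\ref{lem:cramer}. Jensen's inequality, applied twice, gives
\[
\E\Theta\ge P(E)\exp\Big(\lam s_0-\sum_{i\in J_0}\E[\psi_i\mid E]\Big)\ge P(E)\,e^{\lam s_0-\psi(\lam)} .
\]
Optimize over $\lam$; the infimum of $e^{\psi(\lam)-\lam s_0}$ is at most $1$. By Lemmas~\ref{lem:jump} and~\ref{lem:cramer} and by (\ref{eq:super}),
\[
P(E)\le2e^{m^2}A_{J_0}(s_0-4/m)\prod_{j=1}^k7A_{J_j}(s_j)\le2(7e)^{m^2}A(1-6/m).
\]
If $s_0\le0$, omit the exponential factor from $\Theta$ to get the same bound. Now use (\ref{eq:cover}), together with $4m(7e)^{m^2}\le m^{2m^2}$.
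\end{proof}

\subsection{Removing dependence}
Fix an adaptive sequence $(P,Y)$ and an event $G\subset\Omega$. A \emph{scheme} on $I\subset[n]$ is a partition of $I$ into \emph{cells} $C$, together with a joint law $\pi$ of paths $\omega_C\in\Omega$, one for each cell. The marginals $Q_C$ must be concentrated on $G$ and have bounded density with respect to $P$. Within a scheme, $Y_i$ is always evaluated on the path of the cell containing $i$. Define
\begin{gather*}
c_i(Q)=\E_Q\KL{Q(\cdot\mid\omega_1^{i-1})}{P(\cdot\mid\omega_1^{i-1})},\\
\cost(\pi)=\sum_C\sum_{i\in C}c_i(Q_C),\qquad \val(\pi)=\operatorname*{ess\,inf}_\pi\sum_{i\in I}Y_i .
\end{gather*}

Let $Q^{[C]}$ be the law that uses the kernels of $P$ at times in $C$ and those of $Q$ at other times. By the chain rule, $\sum_{i\in C}c_i(Q')\le\KL{Q'}{Q^{[C]}}$, with equality for $Q'=Q$. This has two consequences.

First, the relative entropy of $\pi$ with respect to $R=\bigotimes_CQ_C^{[C]}$ is $\cost(\pi)+\TC(\pi)$. Under $R$ the variables $Y_i$, $i\in I$, are adaptive. If all cells are singletons, they are independent mixtures of laws in the $\F_i$. An event of $\pi$-probability one has $R$-probability at least $e^{-\KL\pi R}$. Hence
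\begin{equation}\label{eq:realize}
V(\val(\pi))\ge e^{-\cost(\pi)-\TC(\pi)},\quad\text{and for singleton cells the same holds for }A_I .
\end{equation}

Second, if $Q'$ is random with finitely many values and mean $Q$, then (\ref{eq:comp}) gives
\begin{equation}\label{eq:costup}
\E\sum_{i\in C}c_i(Q')\le\sum_{i\in C}c_i(Q)+\E\KL{Q'}Q .
\end{equation}

We also need the effect of conditioning. Let $W$ be a finitely valued function of the paths, and let $\pi^W$ be the conditional law, with marginals $Q_C^W$. Computing $\E\KL{\pi^W}{\bigotimes_CQ_C}$ in two ways gives
\begin{equation}\label{eq:cond}
\E\TC(\pi^W)+\sum_C\E\KL{Q_C^W}{Q_C}=\TC(\pi)+H(W).
\end{equation}

Our aim is to split cells until they are singletons. Each split may double the total correlation. The next lemma lets us reset it to a level that does not depend on its previous value.

\begin{lemma}\label{lem:maxent}
Let $\zeta_1,\dots,\zeta_l$ be finitely valued variables with constant sum. Suppose their joint law has maximal entropy among laws with the same marginals and the same constant sum. Then for some $J\subset[l]$, the partial sum $W=\sum_{j\in J}\zeta_j$ satisfies
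\[
\sum_jH(\zeta_j\mid W)-H(\zeta\mid W)\le2H(W).
\]
\end{lemma}
\begin{proof}
For any $J$, the sum $W$ is a function of $\zeta_J$ and also of $\zeta_{J^c}$. Making these two vectors conditionally independent given $W$ preserves the marginals and the sum, and it increases the entropy unless they already are. So they are conditionally independent. Consequently
\[
H(\zeta_J)+H(\zeta_{J^c})=H(\zeta\mid W)+2H(W),\qquad H(\zeta_j\mid W)=H(\zeta_j\mid\zeta_{J^c})\quad(j\in J).
\]
Let $J$ be uniformly random. Given $j\in J$, the sets $J^c$ and $J\setminus\{j\}$ have the same law. Therefore
\[
\E_J\sum_{j\in J}H(\zeta_j\mid W)=\E_J\sum_{j\in J}H(\zeta_j\mid\zeta_{J\setminus\{j\}})\le\E_JH(\zeta_J).
\]
Add the same inequality for $J^c$, and choose a $J$ that does at least as well as the average.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\pi$ be a scheme. Split each cell into at most two parts, obtaining at most $\ell$ cells $C'$. Suppose $|\sum_{i\in C'}Y_i|\le U$ on $G$ for each $C'$. Let $0<h\le1$, and let $N$ be the number of multiples of $h$ in $[-\ell(U+1),\ell(U+1)]$. Then there is a random scheme $\pi'$ with cells $C'$, taking finitely many values, such that
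\[
\val(\pi')\ge\val(\pi)-\ell h,\qquad \E Q'_{C'}=Q_C\ \ (C'\subset C),\qquad \E\TC(\pi')\le2\log N,
\]
and such that $\I=\sum_{C'}\KL{Q'_{C'}}{Q_C}$, where $C\supset C'$, satisfies
\[
\E\,\I\le2\TC(\pi)+5\log N .
\]
\end{lemma}
\begin{proof}
Write $C=C^1\cup C^2$, and let $\zeta_{C'}$ be $\sum_{i\in C'}Y_i$ rounded down to a multiple of $h$. Condition $\pi$ on $W=(\sum_C\zeta_{C^1},\sum_C\zeta_{C^2})$. Draw two independent samples from $\pi^W$, and use the first for the cells $C^1$ and the second for the cells $C^2$. This gives a scheme $\pi_1$ with $\TC(\pi_1)\le2\TC(\pi^W)$. Under $\pi_1$, the sum $\sum_{C'}\zeta_{C'}$ is a constant that is at least $\val(\pi)-\ell h$.

Replace the law of $\zeta$ by one of maximal entropy with the same marginals and the same sum. Given $\zeta$, draw the paths independently, each from its marginal law conditioned on $\zeta_{C'}$. The resulting scheme $\pi_2$ has the same marginals as $\pi_1$. Its total correlation is that of $\zeta$, so $\TC(\pi_2)\le\TC(\pi_1)$.

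Let $\pi'$ be $\pi_2$ conditioned on the partial sum provided by Lemma~\ref{lem:maxent}. This sum takes at most $N$ values. The total correlation of $\pi'$ is again that of $\zeta$, so its mean is at most $2\log N$. Finally, by (\ref{eq:comp}) and two uses of (\ref{eq:cond}),
\begin{align*}
\E\,\I&\le2\sum_C\E\KL{Q_C^W}{Q_C}+\E\TC(\pi_2)+\log N\\
&\le2\big(\TC(\pi)+H(W)\big)+\log N ,
\end{align*}
and $H(W)\le2\log N$.
\end{proof}

By (\ref{eq:costup}), $\E\cost(\pi')\le\cost(\pi)+\E\,\I$. So some outcome of $\pi'$ satisfies
\begin{equation}\label{eq:round}
\cost(\pi')+4\TC(\pi')\le\cost(\pi)+2\TC(\pi)+13\log N .
\end{equation}
Iterating this down to singletons would take $\log_2n$ rounds. To get a bound free of $n$, we stop after $O(\log(1/\eps))$ rounds and treat the small coordinates directly.

\subsection{Proof of Theorem~\ref{thm:main}}
Fix an adaptive sequence with $P(\sum Y_i\ge1)=e^{-p}>0$. By scaling and monotonicity in $\eps$, it suffices to prove, for all sufficiently small $\eps$, that
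\begin{equation}\label{eq:goal}
A(1-O(\eps))\ge e^{-p-K}.
\end{equation}
Here and below, $K$ denotes a quantity of order $O(\log^2(1/\eps))$ that may change from line to line. Proposition~\ref{prop:crude} gives
\begin{equation}\label{eq:apriori}
V(2)=O(A(1)),\qquad V(1-\eps)\le\exp(\eps^{-3})A(1-2\eps).
\end{equation}

Put $r=\eps^4$, and say that $i$ is a \emph{jump} if $|Y_i|>r$. Let $m$ be the least power of $2$ with $m\ge256r^{-4}$, and set
\begin{gather*}
j_0=\lceil\log_{4/3}m\rceil,\qquad k=2^{j_0}m,\qquad \eta=\eps r/k,\\
\ell=k+16k/\eta^2,\qquad U=2m+4\ell,\qquad h=\eps^2/\ell .
\end{gather*}
We always apply Lemma~\ref{lem:split} with these values of $\ell,U,h$. Then $\log N=O(\log(1/\eps))$, and each application lowers the value by at most $\eps^2$.

\paragraph{Step 1: a good event.}
For independent random signs $\epsilon_i$, the Paley--Zygmund inequality gives $\P(\sum\epsilon_iy_i\ge\frac12\|y\|_2)\ge3/32$. Hence $P(\sum Y_i^2>16)\le11V(2)$.

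If $\sum Y_i^2\le16$, there are at most $16r^{-2}$ jumps. A uniformly random assignment of the indices to $m$ \emph{buckets} then separates all jumps with probability at least $1/2$. Fix an assignment that does so on at least half of the probability of $\{\sum Y_i\ge1,\ \sum Y_i^2\le16\}$. By stopping, the partial sums along a given bucket leave $[-2,2]$ with probability at most $2V(2)$.

Let $G$ be the event that $\sum Y_i\ge1$, that $\sum Y_i^2\le16$, and that each bucket has at most one jump and has all partial sums in $[-2,2]$. We have shown
\[
P(G)\ge\tfrac12e^{-p}-(2m+6)V(2).
\]
So either (\ref{eq:goal}) follows from (\ref{eq:apriori}), or $P(G)\ge\frac14e^{-p}$. Assume the latter.

On $G$, a sum of the $Y_i$ over a union of buckets is at most $2m$ in absolute value. A sum over a segment of one bucket, and in particular each $Y_i$, is at most $4$ in absolute value. These bounds give the hypothesis of Lemma~\ref{lem:split} in all that follows.

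\paragraph{Step 2: splitting.}
Start with the single cell $[n]$ and the law $P(\cdot\mid G)$. This scheme has value at least $1$, cost at most $p+\log4$, and total correlation $0$. After $\log_2m$ applications of (\ref{eq:round}), the cells are the buckets and $\cost+4\TC\le p+K$.

From now on each cell lies in a bucket. For $i\in C$ put $q_i=Q_C(|Y_i|>r)$. Then $q_C=\sum_{i\in C}q_i\le1$ is the probability that $C$ contains a jump. Define
\[
\col(\pi)=\sum_C\ \sum_{i,j\in C,\ i\ne j}q_iq_j ,
\]
which is initially at most $m$.

Each cell can be cut into two segments so that its contribution drops by at least a quarter. Indeed, choose $i\in C$ such that the $q$-masses $a$ and $b$ strictly before and after $i$ are both at most $q_C/2$, and say $a\ge b$. The contribution is at most $2(a+b)q_C\le4aq_C$. Cutting just before $i$ removes $2a(q_C-a)\ge aq_C$.

Apply Lemma~\ref{lem:split} to these cuts, and let primes refer to $\pi'$. For a new cell $C'$, Pinsker's inequality gives
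\[
\E\sum_{i\ne j\in C'}q_i'q_j'-\sum_{i\ne j\in C'}q_iq_j\le\Var(q'_{C'})\le\tfrac12\E\KL{Q'_{C'}}{Q_C}.
\]
So $\E\col(\pi')\le\frac34\col(\pi)+\frac12\E\,\I$. For any $0\le\theta\le2$, some outcome therefore satisfies
\[
\cost(\pi')+4\TC(\pi')+\theta\col(\pi')\le\cost(\pi)+4\TC(\pi)+\tfrac34\theta\col(\pi)+18\log N .
\]
Use this for $j=1,\dots,j_0$ with $\theta=2(3/4)^{j_0-j}$. Since $(3/4)^{j_0}m\le1$, we obtain a scheme $\pi$ with at most $k$ cells such that
\[
\val(\pi)\ge1-\eps,\qquad\cost(\pi)+4\TC(\pi)+2\col(\pi)\le p+K .
\]

\paragraph{Step 3: light and heavy coordinates.}
Let $L$ be the set of indices $i$ with $\E_\pi|Y_i|\le\eta$. Since $\E_\pi\sum Y_i^2\le16k$, we have $|L^c|\le16k/\eta^2$. Write $\lfloor\cdot\rfloor_h$ for rounding down to a multiple of $h$, and condition $\pi$ on the three variables
\[
w_0=\sum_C\Big\lfloor\sum_{i\in C\cap L}Y_i\Big\rfloor_h,\qquad
w_1=\sum_C\Big\lfloor\sum_{i\in C\setminus L}Y_i\Big\rfloor_h,\qquad
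w_2=\sum_{i\in L,\ |Y_i|>r}\lfloor Y_i\rfloor_h .
\]
Each takes at most $N$ values, and $w_0+w_1\ge1-2\eps$. Let $\pi'$ now denote the conditioned scheme, and put $D_C=\KL{Q_C'}{Q_C}$ and $\I=\sum_CD_C$. By (\ref{eq:costup}) and (\ref{eq:cond}), we can fix $w_0,w_1,w_2$ so that
\begin{equation}\label{eq:budget}
\cost(\pi')+3\TC(\pi')+\I+2\col(\pi)\le p+K .
\end{equation}
If $\I\ge\eps^{-3}$, then (\ref{eq:realize}) gives $V(1-\eps)\ge\exp(\eps^{-3}-p-K)$, and (\ref{eq:goal}) follows from (\ref{eq:apriori}). So assume $\I\le\eps^{-3}$, that is, $r\I\le\eps$.

Write $\cost(\pi')=\gamma_0+\gamma_1$, where $\gamma_0$ and $\gamma_1$ collect the terms with $i\in L$ and $i\notin L$ respectively. The cells $C\setminus L$ carry a scheme on $L^c$ with value at least $w_1$, cost $\gamma_1$, and total correlation at most $\TC(\pi')$. After $O(\log(1/\eps))$ halvings its cells are singletons. By (\ref{eq:round}) and (\ref{eq:realize}),
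\begin{equation}\label{eq:heavy}
A_{L^c}(w_1-\eps)\ge\exp\big(-\gamma_1-2\TC(\pi')-K\big).
\end{equation}

\paragraph{Step 4: the light coordinates.}
For $i\in L$, define the \emph{label} $a_i$ to be the symbol $*$ if $|Y_i|\le r$, and $\lfloor Y_i\rfloor_h$ otherwise. Let $\nu$ be the law of $a=(a_i)_{i\in L}$ under $\pi'$. In each cell at most one label differs from $*$, and such labels always sum to $w_2$. As before, $q_i$ and $q_i'$ are the jump probabilities under $\pi$ and $\pi'$.

We first bound $\TC(\nu)$. Fix a cell and put $x=\sum_{i\in C\cap L}q_i'$. The total correlation of the labels in this cell is
\[
\sum_{i\in C\cap L}(1-q_i')\log\frac1{1-q_i'}-(1-x)\log\frac1{1-x}\ \le\ x-(1-x)x=x^2 .
\]
By Pinsker's inequality, $x^2\le2(\sum_{i\in C\cap L}q_i)^2+D_C$. Also $q_i\le\eta/r=\eps/k$ for $i\in L$. Summing over cells and adding the total correlation between cells, we get
\begin{equation}\label{eq:labels}
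\TC(\nu)\le\TC(\pi')+2\col(\pi)+2\eps+\I .
\end{equation}

Next let $\beta_i=\E_{\pi'}[Y_i\mid a_i=*]$, with $\beta_i=0$ if $q_i'=1$. For $i\in C\cap L$, apply (\ref{eq:DV}) to $f=\min(|Y_i|/r,1)$, using $e^f\le1+2f$:
\[
|\beta_i|\le r\,\E_{Q'_C}f\le rD_C+2\eta .
\]
Thus every $a$ in the support of $\nu$ satisfies $\sum_{a_i\ne*}|\beta_i|\le r\I+2k\eta\le3\eps$. So $s(a)=\sum_{a_i=*}\beta_i$ is within $6\eps$ of its $\nu$-mean. That mean equals $\E_{\pi'}\sum_{a_i=*}Y_i$, which is at least $w_0-w_2-kh$. Therefore
\begin{equation}\label{eq:drift}
w_2+s(a)\ge w_0-7\eps\qquad\text{for every $a$ in the support of }\nu .
\end{equation}

Now take independent $Z_i$, $i\in L$, where for $i\in C$ the variable $Z_i$ has the law of $Y_i$ under $(Q_C')^{[\{i\}]}$. This law is a mixture of laws in $\F_i$. Give $Z_i$ a label by the same rule, and let $\bar\nu=\bigotimes\bar\nu_i$ be the law of these labels. Let $d_i$ be the relative entropy of the law of $Y_i$ under $\pi'$ with respect to that of $Z_i$, both conditioned on the label $*$ (with $d_i=0$ if $q_i'=1$). By data processing and the chain rule,
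\[
\KL{\nu_i}{\bar\nu_i}+(1-q_i')d_i\le c_i(Q_C').
\]

Condition on the $Z_i$ having label vector $a$, with $\nu(a)>0$. They remain independent, and those with $a_i\ne*$ sum to at least $w_2$. Apply Lemma~\ref{lem:local} to the others, divided by $r$. We may take $v=16k/r^2$, because $\E_{\pi'}[Y_i^2\mid a_i=*]\le\E_{\pi'}Y_i^2$. By (\ref{eq:drift}), the conditional probability that $\sum_LZ_i\ge w_0-7\eps-100r$ is at least $\exp(-K-\sum_{a_i=*}d_i)$.

Sum over $a$ and apply Jensen's inequality with respect to $\nu$. Using $\KL\nu{\bar\nu}=\TC(\nu)+\sum_i\KL{\nu_i}{\bar\nu_i}$, we get
\begin{align}
A_L(w_0-8\eps)&\ge\exp\Big(-K-\KL\nu{\bar\nu}-\sum_{i\in L}(1-q_i')d_i\Big)\nonumber\\
&\ge\exp\big(-K-\TC(\nu)-\gamma_0\big).\label{eq:light}
\end{align}
Multiply (\ref{eq:heavy}) and (\ref{eq:light}), and use (\ref{eq:super}), (\ref{eq:labels}) and (\ref{eq:budget}). This gives $A(1-11\eps)\ge e^{-p-K}$, which is (\ref{eq:goal}). \qed

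\section{Tightness}\label{sec:tight}
At the price of a constant factor in $t$, the function $T$ can be read off from the individual factors. Define
\begin{gather*}
\Lambda(\lam,r)=\sum_i\sup_{Z\in\F_i}\log\E e^{\lam\min(Z,r)},\\
F(t)=\sum_i\alpha_i(t)+\inf_{\lam>0}e^{\Lambda(\lam,t)-36\lam t}.
\end{gather*}

\begin{theorem}\label{thm:explicit}
For all $t,r,\lam>0$,
\begin{equation}\label{eq:FN}
V(t)\le\sum_i\alpha_i(r)+e^{\Lambda(\lam,r)-\lam t}.
\end{equation}
In particular $T(36t)\le F(t)$. Conversely, $T(t)\ge A(t)\ge c\min\{1,F(t)\}$.
\end{theorem}
The upper bound is the truncation argument of \citet{fn}. The point is that it is always attained.
\begin{proof}
If $\sum Y_i\ge t$, then either some $Y_i\ge r$ or $\sum\min(Y_i,r)\ge t$. The union bound and the exponential Markov inequality give (\ref{eq:FN}).

For the converse, take $t=1$ and let $\beta\le1$ be the infimum in $F(1)$. By Lemma~\ref{lem:jump}, it suffices to show $A(1)\ge\frac12\min(e^{-18},\beta)$ when $\beta>0$. Fix $\lam$ with $e^{-18\lam}<\beta$. Then $\Lambda(\lam,1)\ge36\lam+\log\beta>18\lam$. So there are $Z_i\in\F_i$ such that $\psi(u)=\sum_i\log\E e^{uZ_i^{(1)}}$ satisfies $\psi(\lam)\ge18\lam$. Since $\psi$ is convex and nonnegative with $\psi(0)=0$, we have $\psi(u)-18u\ge-18\lam$ for all $u>0$. Lemma~\ref{lem:cramer} with $r=1$ and $s=18$ gives $A(1)\ge\frac12\min(e^{-18},e^{-18\lam})$. Let $e^{-18\lam}\uparrow\beta$.
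\end{proof}

Symmetrization gives $\Lambda(\lam,r)\le\frac12\lam^2\sum_i\subg^2(\X_i)$, so (\ref{eq:kont}) follows from (\ref{eq:FN}) as $r\to\infty$. Inequality (\ref{eq:kont}) itself has no matching lower bound. For the standard Gaussian measure on Euclidean $\R^d$ we have $\subg^2\ge2d$, whereas $T(t)\le e^{-t^2/2n}$.

Even the optimal exponential moment bound can be far from the truth. Take $\X_i=\{0,1\}$ with $\mu_i(1)=n^{-2}$, and fix $t\in(0,1)$. Exponential moments give only $n^{-t+o(1)}$. On the other hand, $\f(0)-\E\f\le1/n$ for every $1$-Lipschitz $\f$, so $T(t)\le1/n$ for large $n$.

We now show that the dilation in Theorem~\ref{thm:main} is needed. Let $\kappa(\eps)$ be the least constant such that $T((1+\eps)t)\le\kappa(\eps)A(t)$ for all product spaces and all $t>0$.

\begin{theorem}\label{thm:sharp}
We have $\kappa(\eps)\ge c\,\eps^{-1/2}$ for $0<\eps\le1$, and so $\kappa(0)=\infty$. This is witnessed by products of two finite spaces, at arbitrarily small probabilities.
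\end{theorem}
\begin{proof}
Fix an integer $N\ge2$ and put $q=1/(2\sqrt N)$. Let both factors be $\{0,1\}^N\cup\{v_1,\dots,v_N\}$, with the following shortest path metric. Any two points of the cube are joined by an edge of length $1$. The point $v_j$ is joined by an edge of length $2j$ to each $x$ with $x_j=1$. Give $v_j$ mass $\delta^j$, and spread the remaining mass over the cube in proportion to the product Bernoulli$(q)$ measure. We let $\delta\to0$.

The function $f_j=(2j+1-\rho(\cdot,v_j))_+$ equals $x_j$ on the cube and $2j+1$ at $v_j$. Put
\[
\f(x,y)=\max_j\big(f_j(x)+f_{N+1-j}(y)\big).
\]
Then $\f$ is $1$-Lipschitz and $\E\f\le1+Nq^2+o(1)=5/4+o(1)$. Also $\f\ge2N+4$ at the $N$ points $(v_j,v_{N+1-j})$. Hence $T(2N+8/3)\ge N\delta^{N+1}$ for small $\delta$.

Let $t=2N+5/2$, and let $g_1,g_2$ be centered and $1$-Lipschitz. Their averages over the cube are $o(1)$, uniformly in $g_i$. Assign level $0$ to the cube and level $j$ to $v_j$. Then $g_i\le2j+1+o(1)$ at level $j$. So $g_1+g_2\ge t$ requires total level at least $N+1$. Total level greater than $N+1$ has probability $O_N(\delta^{N+2})$.

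It remains to count the points $(v_j,v_{N+1-j})$ where $g_1+g_2\ge t$. At such a point, one of the two coordinates has its index in the corresponding set $J_i=\{j:g_i(v_j)\ge2j+1/4\}$. If $J_i\ne\emptyset$, then $g_i\ge1/4$ at every $x$ with $x_j=1$ for some $j\in J_i$, and $g_i\ge-3/4$ on the rest of the cube. Averaging gives $(1-q)^{|J_i|}\ge1/4-o(1)$, so $|J_i|\le3\sqrt N$. Thus $A(t)\le7\sqrt N\delta^{N+1}$ for small $\delta$.

We conclude that $\kappa(\eps)\ge\sqrt N/7$ whenever $\eps\le1/(12N+15)$. Since also $\kappa(\eps)\ge1$, the theorem follows.
\end{proof}

\section{Application to algorithmic stability}\label{sec:stab}
Let $S$ consist of $n$ independent samples from a metric probability space $(\mathcal Z,\rho,\mu)$, and let an algorithm output the hypothesis $\mathcal A_S$. Following \citet{kont}, call the algorithm $\beta$-totally Lipschitz stable if the loss $L(\mathcal A_S,z)$ is $\beta$-Lipschitz in $(S,z)\in\mathcal Z^{n+1}$. Let $R$ and $\hat R_n$ be the true and empirical risks of $\mathcal A_S$, and let $A$ be computed for $\mathcal Z^n$.

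\begin{corollary}
Let $Z,Z'\sim\mu$ be independent. For a $\beta$-totally Lipschitz stable algorithm with $\beta>0$, all $t>0$ and all $\eps\in(0,1]$,
\[
\P\big(R-\hat R_n\ge\beta\,\E\rho(Z,Z')+3\beta(1+\eps)t\big)\le e^{c_0\log^2(2/\eps)}A(t).
\]
\end{corollary}
\begin{proof}
As functions of $S$, the risk $R$ is $\beta$-Lipschitz and $\hat R_n$ is $2\beta$-Lipschitz. Let $S^i$ be $S$ with its $i$th point replaced by $Z'$. Then
\[
\E[R-\hat R_n]=\frac1n\sum_i\E\big[L(\mathcal A_S,Z')-L(\mathcal A_{S^i},Z')\big]\le\beta\,\E\rho(Z,Z').
\]
Apply Theorem~\ref{thm:main} to $(R-\hat R_n)/3\beta$.
\end{proof}
No assumption on $\mu$ beyond a first moment is needed.

\section{Relaxing the independence assumption}\label{sec:dep}
Theorem~\ref{thm:main} is a statement about martingales, so it also applies to dependent $X_1,\dots,X_n$. Consider a condition of the type used by \citet{dgw}: changing $x_i$ to $x_i'$ in a prefix $x_1^i$ moves the conditional law of $X_{i+1}^n$ by at most $\theta_i\rho_i(x_i,x_i')$ in the $L_1$ transportation distance. Assume that Lipschitz functions are integrable under all these conditional laws.

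For $1$-Lipschitz $\f$, the function $\E[\f\mid X_1^i=x_1^i]$ is then $(1+\theta_i)$-Lipschitz in $x_i$. Let $\F_i$ consist of the centered laws of $(1+\theta_i)$-Lipschitz functions of $X_i$, under all conditional laws of $X_i$ given the past. This class is stable, and the martingale differences of $\f$ are adaptive for it. So Theorem~\ref{thm:main} and inequality (\ref{eq:FN}) bound the tails of $\f-\E\f$. We do not claim a matching lower bound for a given dependent process.

\section{Other norms}\label{sec:mom}
Additive functions maximize the variance exactly \citep{abs}. For high moments they are extremal asymptotically, uniformly over all product spaces.

\begin{theorem}\label{thm:mom}
For $p\ge2$ and every $1$-Lipschitz $\f$,
\[
\|\f-\E\f\|_p\le\Big(1+O\Big(\frac{\log^2p}p\Big)\Big)\sup_g\|g-\E g\|_p ,
\]
where $g$ ranges over the additive $1$-Lipschitz functions.
\end{theorem}
\begin{proof}
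We may scale the supremum to $1$, so that $A(t)\le t^{-p}$. Theorem~\ref{thm:main} with $\eps=1/p$ gives $V(t)\le Bt^{-p}$, where $B=\exp(O(\log^2p))$. With random signs $\epsilon_i$, independent $Z_i\in\F_i$ satisfy
\[
\sum\E|Z_i|^p\le\E\Big(\sum Z_i^2\Big)^{p/2}\le\E\Big|\sum\epsilon_iZ_i\Big|^p\le1 .
\]
Hence $\sum\E|Y_i|^p\le1$ for every adaptive sequence.

Put $M=\sum Y_i$. Suppose $M\ge(1+2\eps)t$ and all $Y_i<t$. When the partial sums first reach $\eps t$, they are below $(1+\eps)t$, so the remaining terms sum to at least $\eps t$. Therefore
\[
P(M\ge(1+2\eps)t)\le\sum_iP(Y_i\ge t)+V(\eps t)^2 .
\]
Use this bound for $t>p^2$, the bound $Bt^{-p}$ for $1<t\le p^2$, and the bound $1$ for $t\le1$. Integrating against $pt^{p-1}\,dt$ gives
\[
\E M_+^p\le(1+2\eps)^p\big(2+2Bp\log p+B^2\big)=\exp(O(\log^2p)).
\]
The same holds for $-M$. Take $p$th roots.
\end{proof}

\section{Discussion}\label{sec:disc}
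On an $\ell_1$ product, the concentration of Lipschitz functions about their means is governed by sums of independent real variables, up to an arbitrarily small dilation that cannot be removed. Some questions remain.
\begin{itemize}
\item[(i)] We have not determined the growth of $\kappa(\eps)$. As $\eps\to0$, our bounds are
\[
c\,\eps^{-1/2}\le\kappa(\eps)\le\eps^{-O(\log(1/\eps))}.
\]
The upper bound loses a power of $\eps$ in each of $O(\log(1/\eps))$ rounds. Is $\kappa$ polynomial in $1/\eps$?
\item[(ii)] Our absolute constants are large, so (\ref{eq:FN}) is the better tool for numerical work. What is the order of magnitude of $\kappa(1)$?
\item[(iii)] Is there an analogue of Theorem~\ref{thm:main} for deviations from the median, with no integrability assumption at all?
\end{itemize}

\end{document}
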